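\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\err}{\operatorname{err}}

\title{Iterated independent neighborhoods and off-diagonal Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T_2^{(r)}$ be a single $r$-uniform edge, and form $T_t^{(r)}$ by joining a new $(r-1)$-set to every vertex of $T_{t-1}^{(r)}$. Then $T_t^{(2)}$ is the clique $K_t$, and $T_3^{(r)}$ is the hypergraph triangle whose Ramsey number was found by Bohman, Mubayi and Picollelli. We prove that for all fixed $r\ge5$ and $t\ge3$, the Ramsey number of $T_t^{(r)}$ versus $K_s^{(r)}$ has order of magnitude
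\[ s^{(t-2)(r-1)+1}/(\log s)^{t-2}. \]
Thus the hypergraph form of the Ajtai--Koml\'os--Szemer\'edi bound for $R(K_t,K_s)$ is tight up to a constant factor for every $t$. For $r=4$ we determine the exponent of $s$, and for $r=3$ we determine it to within one. The construction samples the solutions of a single bilinear equation over a finite field.
\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph $F$, or $r$-graph, the Ramsey number $R(F,K_s^{(r)})$ is the least $n$ such that every $F$-free $r$-graph on $n$ vertices has an independent set of size $s$. The basic case is $r=2$ and $F=K_t$. Neighborhoods in a $K_t$-free graph are $K_{t-1}$-free, and by an induction on this fact Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} proved
\begin{equation}\label{eq:aks}
R(K_t,K_s)=O\left(s^{t-1}/(\log s)^{t-2}\right).
\end{equation}
Kim~\cite{K} showed that this is tight for $t=3$. For larger $t$, even the exponent of $s$ was unknown until the work of Mattheus and Verstra\"ete~\cite{MV} for $t=4$ and of Brada\v{c}~\cite{Br} in general. The preprints~\cite{O1,O2,Ch,LZ} have since reduced the gap in~\eqref{eq:aks} to a factor $(\log s)^{o(1)}$.

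Much less is known for hypergraphs. Gishboliner, Hajebi and Li~\cite{GHL} recently characterized the $3$-graphs $F$ for which $R(F,K_s^{(3)})$ is polynomial, but the degree of the polynomial has been found in few cases. These include the loose triangle, with exponent $3/2$ (see~\cite{KMV1,BDM}), some tight trees, with exponent $r-1$ (see~\cite{N}), and some hypergraphs with exponent $r$ (see~\cite{BFM,MMNV}). We know of no $r$-graph with $r\ge3$ whose exponent has been determined and exceeds $r$. In this paper we study the family to which the induction behind~\eqref{eq:aks} applies.

\begin{definition}
Let $T_2^{(r)}$ consist of one edge. For $t\ge3$, the $r$-graph $T_t^{(r)}$ is obtained from $T_{t-1}^{(r)}$ by adding a set $Q$ of $r-1$ new vertices, together with the edge $Q\cup\{w\}$ for every old vertex $w$.
\end{definition}

The neighborhood of an $(r-1)$-set $Q$ in an $r$-graph $H$ is $\{w:Q\cup\{w\}\in H\}$. So $H$ is $T_t^{(r)}$-free exactly when all its neighborhoods are $T_{t-1}^{(r)}$-free, and $T_t^{(2)}=K_t$. The $T_3^{(r)}$-free $r$-graphs are those with independent neighborhoods. Following work of Bohman, Frieze and Mubayi~\cite{BFM} and of Kostochka, Mubayi and Verstra\"ete~\cite{KMV2}, Bohman, Mubayi and Picollelli~\cite{BMP} used a random greedy process to prove
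\[ R(T_3^{(r)},K_s^{(r)})=\Theta(s^r/\log s), \]
which extends Kim's theorem to all uniformities.

For $t\ge4$ random constructions meet the same obstacle as they do for graphs. The induction gives the exponent $1+(t-2)(r-1)$ as an upper bound, while the local lemma gives only $1+(t-1)(r-1)/2$ as a lower bound. We prove the following.

\begin{theorem}\label{main}
Fix $r,t\ge3$. If $r\ge5$, let $\gamma=t-2$. If $r=4$, fix any $0<\gamma<t-2$, and if $r=3$, fix any $0<\gamma<t-5/2$. Then for all large $s$ there is a $T_t^{(r)}$-free $r$-graph with
\[ \Omega\left(s\,(s^{r-1}/\log s)^{\gamma}\right) \]
vertices and no independent set of size $s$.
\end{theorem}

\begin{corollary}\label{cor}
Fix $t\ge3$. For every fixed $r\ge5$,
\[ R(T_t^{(r)},K_s^{(r)})=\Theta\left(\frac{s^{(t-2)(r-1)+1}}{(\log s)^{t-2}}\right). \]
Moreover $R(T_t^{(4)},K_s^{(4)})=s^{3t-5-o(1)}$, and $s^{2t-4-o(1)}\le R(T_t^{(3)},K_s^{(3)})=O(s^{2t-3}/(\log s)^{t-2})$.
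\end{corollary}

For $r\ge5$ this determines the order of magnitude for all $t$, with the Ramsey bound of~\cite{BMP} as its first case. For $t\ge4$ we do not determine the lower order factor when $r=4$, or the exponent when $r=3$. In the latter case our bound improves on the local lemma for $t\ge5$.

The plan of sampling from an algebraic hypergraph with few independent sets comes from Alon and R\"odl~\cite{AR} and Mubayi and Verstra\"ete~\cite{MuV}. The idea that each passage to a neighborhood should use up one dimension of a bilinear pairing is due to Brada\v{c}~\cite{Br}. Mulrenin and Pohoata~\cite{MP} have applied his digraph to other hypergraph Ramsey problems.

Two further ingredients are needed here. First, an $(r-1)$-set can occupy $r$ different positions in an edge, and a dimension has to be lost in each of them. We achieve this with a translation-invariant equation $\beta(x,y)=1$, where $x$ and $y$ are combinations of differences of the vertices. Second, when $r\ge5$ an edge has enough vertices for us to require that it span a pairing of rank three. The large independent sets then lie essentially in a small family of algebraic sets. All the others can be counted with a power of the field size to spare, and this is why no logarithm is lost.

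Section~\ref{sec:prelim} gives the construction, shows that it is $T_t^{(r)}$-free, and deduces Corollary~\ref{cor}. In Section~\ref{sec:ind} we prove Theorem~\ref{main} assuming two lemmas, which are established in Section~\ref{sec:tech}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $r$, $t$ and $\gamma$ are fixed, $j:=t-2$, and $q$ is a large prime. Implicit constants do not depend on $q$. We define parameters as follows.
\begin{itemize}
\item If $r\ge4$, let $\rho:=\min\{r-2,3\}$, $d:=j+\rho-1$ and $D:=d$. Let $E:=\F_q^d\times\F_q^d$, and let $a,b:E\to\F_q^D$ be the two projections.
\item If $r=3$, let $d:=j$ and $D:=2d$. Let $E:=\F_q^d\times\F_q^d$, and define $a,b:E\to\F_q^D$ by $a(x,y)=(x,y)$ and $b(x,y)=(y,-x)$.
\end{itemize}
In both cases $\beta(v,w):=a(v)\cdot b(w)$ is a bilinear form of rank $D$ on $E$. It is alternating when $r=3$. Put
\[
f(v_1,\dots,v_r):=\begin{cases}
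\beta\big((r-3)v_1-v_2-\dots-v_{r-2},\ v_{r-1}-v_r\big)& \text{if } r\ge4,\\
\beta(v_1-v_2,\ v_3-v_2)& \text{if } r=3.
\end{cases}
\]
For $r=3$ we have $f=\beta(v_1,v_3)+\beta(v_3,v_2)+\beta(v_2,v_1)$, which is invariant under cyclic shifts.

For $r\ge4$, call $(v_1,\dots,v_r)$ {\bf nondegenerate} if
\begin{equation}\label{eq:gram}
P(v_1,\dots,v_{\rho+1}):=\det\big(\beta(v_i-v_1,v_k-v_1)\big)_{2\le i,k\le\rho+1}\ne0 .
\end{equation}
For $r=3$ every triple is nondegenerate. As $\rho+1\le r-1$, nondegeneracy never depends on $v_r$.

The vertex set of our hypergraph is $[n]$. Each $(r-1)$-set $Q\subseteq[n]$ receives a {\bf label}, which is an injection $\pi_Q:Q\to[r]$. An ordered tuple $(i_1,\dots,i_r)$ of distinct vertices is {\bf consistent} if the label of each of its $(r-1)$-subsets sends every $i_k$ in that subset to $k$. Each vertex $i$ also receives a vector $X_i\in E$. A tuple $(i_1,\dots,i_r)$ is
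\begin{itemize}
\item {\bf admissible} if it is consistent and $(X_{i_1},\dots,X_{i_r})$ is nondegenerate;
\item a {\bf solution} if $f(X_{i_1},\dots,X_{i_r})=1$.
\end{itemize}
Let $G$ be the $r$-graph whose edges are the underlying sets of the admissible solutions.

\begin{lemma}\label{lem:free}
For every choice of labels and vectors, $G$ is $T_t^{(r)}$-free.
\end{lemma}

\begin{proof}
For $Y\subseteq[n]$, let $E_Y$ be the span of the differences $X_i-X_k$ with $i,k\in Y$, and let $\rk Y\le D$ be the rank of $\beta$ on $E_Y$. We claim that
\begin{equation}\label{eq:rank}
\rk(Y\cup Q)>\rk Y \quad\text{for every nonempty subset $Y$ of the neighborhood of $Q$.}
\end{equation}
The label $\pi_Q$ fixes the positions of the vertices of $Q$ in all the edges $Q\cup\{w\}$, so all $w\in Y$ take the same position. For one of these edges write $f=\beta(x,y)=1$, where $x,y\in E_{Y\cup Q}$ are the two arguments in the definition of $f$. If $r=3$, first shift cyclically so that $w$ is in the third position. Then $X_w$ occurs in exactly one of $x$ and $y$, with a nonzero coefficient.

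Subtracting the equations for two vertices of $Y$ shows that $\beta(E_Y,y)=0$ if $X_w$ occurs in $x$, and that $\beta(x,E_Y)=0$ if it occurs in $y$. Take vectors $u_i,u'_i\in E_Y$ for which $(\beta(u_i,u'_k))$ is a nonsingular matrix of order $\rk Y$. Append a row for $x$ and a column for $y$. The new matrix is block triangular with last diagonal entry $1$, which proves~\eqref{eq:rank}.

If $r\ge4$, an edge has rank at least $\rho$ by~\eqref{eq:gram}. A copy of $T_t^{(r)}$ would therefore have rank at least $\rho+j>D$. If $r=3$, all ranks are even and an edge has positive rank, so a copy would have rank at least $2+2j>D$.
\end{proof}

We use the following standard point--hyperplane estimate (compare~\cite{HI}).

\begin{lemma}\label{lem:mix}
Let $\mu,\mu'$ be probability measures on $\F_q^D$ whose atoms have mass at most $\alpha$ and $\alpha'$, respectively. Let $h(x):=\mu'\{y:x\cdot y=1\}$. Then $\E_{x\sim\mu}(qh(x)-1)^2\le q^{D+1}\alpha\alpha'$.
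\end{lemma}

\begin{proof}
The sum $\sum_x(q\mathbf 1_{x\cdot y=1}-1)(q\mathbf 1_{x\cdot y'=1}-1)$ is at most $q^{D+1}$ if $y=y'$. It equals $-q^D$ if $y$ and $y'$ are distinct nonzero multiples of each other, and it vanishes otherwise. Hence
\[ \sum_x(qh(x)-1)^2\le q^{D+1}\sum_y\mu'(y)^2\le q^{D+1}\alpha' . \qedhere \]
\end{proof}

Call a measure on $E$ {\bf $(\alpha,\alpha')$-flat} if each fiber of $a$ has mass at most $\alpha$ and each fiber of $b$ has mass at most $\alpha'$. Lemma~\ref{lem:mix} applies to such measures because $f$ has the following property.
\begin{quote}
$(*)$ Every position belongs to an ordered pair of positions $(i,k)$ such that, when the other arguments are fixed, $f=(\lambda a(v_i)+c)\cdot(\lambda'b(v_k)+c')$ with $\lambda,\lambda'\ne0$ and $c,c'\in\F_q^D$. One such pair is $(1,r)$.
\end{quote}

The upper bounds in Corollary~\ref{cor} come from a result of Kostochka, Mubayi and Verstra\"ete.

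\begin{theorem}[\cite{KMV2}]\label{thm:kmv}
Fix $r\ge3$, let $n$ be large, and let $1\le\Delta<n/(\log n)^{3(r-1)^2}$. An $r$-graph on $n$ vertices in which every $(r-1)$-set lies in at most $\Delta$ edges has independence number $\Omega\big((\frac n\Delta\log\frac n\Delta)^{1/(r-1)}\big)$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor}]
The lower bounds are Theorem~\ref{main}. Write $R_t=R(T_t^{(r)},K_s^{(r)})$, so that $R_2=s$. In a $T_t^{(r)}$-free $r$-graph with no independent $s$-set, every neighborhood has fewer than $R_{t-1}$ vertices. By induction $R_{t-1}=s^{O(1)}$. So for a large constant $C$, Theorem~\ref{thm:kmv} shows that such an $r$-graph cannot have $\lceil CR_{t-1}s^{r-1}/\log s\rceil$ vertices. Thus $R_t=O(R_{t-1}s^{r-1}/\log s)$, and the upper bounds follow.
\end{proof}

\section{Independence number: Proof of Theorem~\ref{main}}\label{sec:ind}

Let $\sigma:=d+d/D$. Then $2d-\sigma$ equals $j+1$ if $r\ge5$, equals $j$ if $r=4$, and equals $j-1/2$ if $r=3$. We may therefore fix $0<\ep\le1/r$ with
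\begin{equation}\label{eq:eps}
\gamma+6\ep\le2d-\sigma .
\end{equation}
Set
\[
M:=\binom{2d+6}{6},\qquad \delta:=\tfrac12\,(r!)^{-r}\,2^{-4(M+1)},\qquad m:=\left\lceil(2\delta^{-1}q\log q)^{1/(r-1)}\right\rceil .
\]

\begin{definition}
Given the labels, an assignment $(X_i)_{i\in S}$ of vectors to a set $S\subseteq[n]$ is {\bf rich} if every $rm$-subset of $S$ can be split into $m$-sets $P_1,\dots,P_r$ so that $P_1\times\dots\times P_r$ contains at least $\delta m^r$ admissible tuples. It is {\bf bad} if it is rich and $S$ contains no admissible solution.
\end{definition}

The proof has two steps. We show that a random assignment is rich, and then that few assignments are bad.

\begin{lemma}\label{lem:rich}
There is a constant $0<c_0\le1$ such that the following holds whenever $n\le c_0mq^j$. If all labels and vectors are chosen independently and uniformly, then $(X_i)_{i\in[n]}$ is rich with probability $1-o(1)$.
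\end{lemma}

\begin{lemma}\label{lem:count}
There is an integer constant $K$ such that, for any labels and any set $S$ of $Km$ vertices, at most $q^{(\sigma+5\ep)|S|}$ assignments to $S$ are bad.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $q$ be the largest prime for which $Km\le s$. By Bertrand's postulate, $m=\Theta(s)$ and $q=\Theta(s^{r-1}/\log s)$. Put $n:=\lfloor c_0mq^\gamma\rfloor$ and choose the labels and vectors at random. As $\gamma\le j$, Lemma~\ref{lem:rich} shows that the assignment is rich with probability $1-o(1)$. By Lemma~\ref{lem:count} and~\eqref{eq:eps}, the expected number of $Km$-sets whose assignment is bad is at most
\[
\binom n{Km}q^{(\sigma+5\ep-2d)Km}\le\left(e\,q^{\gamma+\sigma+5\ep-2d}\right)^{Km}\le(eq^{-\ep})^{Km}=o(1).
\]
So some outcome is rich and has no bad $Km$-set. In that outcome every $Km$-set contains an edge of $G$, and $G$ is $T_t^{(r)}$-free by Lemma~\ref{lem:free}.
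\end{proof}

We deduce Lemma~\ref{lem:count} from an estimate for independent random vectors. Let $\eta:=\ep\delta/(200r)$.

\begin{lemma}\label{lem:tail}
Fix the labels and disjoint $m$-sets $P_1,\dots,P_r$. Suppose that the vectors $X_i$, for $i\in P_1\cup\dots\cup P_r$, are independent and have $(\alpha,\alpha')$-flat laws, where $q^{D+1}\alpha\alpha'\le q^{-\ep}$. Then the probability that $P_1\times\dots\times P_r$ contains at least $\delta m^r$ admissible tuples, none of which is a solution, is at most $q^{-\eta m}$.
\end{lemma}

To reach this setting we condition on some coordinates of a random bad assignment, so that a block of other coordinates becomes nearly independent. This use of entropy appears in~\cite{RT}, and was applied to lower tails in~\cite{KS}.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Entropy $H$ and relative entropy $\mathrm{KL}$ are taken in base $q$. Define
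\[
\xi:=\frac{\ep}{10D},\qquad J_0:=\left(\frac{4D}\ep+1\right)^2,\qquad w:=\left\lceil\frac{rJ_0}{\xi}\right\rceil m,\qquad \Lambda:=\frac{8dw}{\xi\eta m}.
\]
Note that $w/m$ and $\Lambda$ are constants. Let $K$ be large in terms of them, $d$ and $\ep$. Suppose that the lemma fails, and let $X$ be a uniformly random bad assignment, so that $H(X)>(\sigma+5\ep)|S|$.

Order $S$ at random. Let $h_k$ be the entropy of the $(k+1)$st coordinate of $X$ given the first $k$, averaged over the orderings. Then $2d\ge h_0\ge h_1\ge\dots\ge0$ and $\sum_kh_k=H(X)$. Since $H(X)\le 2dk+|S|h_k$, we have $h_k\ge\sigma+4\ep$ for all $k\le\ep|S|/(2d)$. As $K$ is large, some $k$ in this range satisfies $h_k-h_{k+w}\le\ep/\Lambda$.

Choose random disjoint sets $J,W\subseteq S$ of sizes $k$ and $w$, and sample $X_J$. Let $\nu$ be the conditional law of $X_W$, let $\mu_i$ be its marginals, and put $\mu:=\prod_{i\in W}\mu_i$. The expectation of $\sum_iH(\mu_i)$ is $wh_k$. The expectation of $\mathrm{KL}(\nu\|\mu)=\sum_iH(\mu_i)-H(\nu)$ is at most $w(h_k-h_{k+w})$. Hence we can fix $J$, $W$ and $X_J$ so that $\sum_iH(\mu_i)-\Lambda\,\mathrm{KL}(\nu\|\mu)\ge(\sigma+3\ep)w$. In particular
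\begin{equation}\label{eq:window}
\sum_{i\in W}H(\mu_i)\ge(\sigma+3\ep)w\qquad\text{and}\qquad \mathrm{KL}(\nu\|\mu)\le\frac{2dw}{\Lambda}=\frac{\xi\eta m}4 .
\end{equation}

For $v$ in the support of $\mu_i$, let $p_i(v)$ be the $\mu_i$-mass of the fiber of $a$ through $v$. Let $x_i(v)$ be $\min\{D,-\log_qp_i(v)\}$, rounded down to a multiple of $\ep/4$. Define $y_i(v)$ in the same way from $b$, and call $(x_i(v),y_i(v))$ the {\bf type} of $v$ at $i$. There are at most $J_0$ types. A type $(x,y)$ is {\bf diffuse} if $x+y\ge D+1+2\ep$.

The amount lost by truncating at $D$ is at most $q^{-D}/(p_i(v)\log q)$, whose mean is at most $1/\log q$. So under $\nu$,
\[
\E\big[x_i(X_i)+y_i(X_i)\big]\ge H(a(X_i))+H(b(X_i))-\frac\ep2-o(1)\ge\frac Dd\,H(\mu_i)-\frac\ep2-o(1).
\]
For the last step, note that $(a,b)$ is injective if $r\ge4$, and that each of $a$ and $b$ is injective if $r=3$. Since $D\sigma/d=D+1$, it follows from~\eqref{eq:window} that the average of these expectations over $i\in W$ is at least $D+1+2.4\ep$. As $x_i+y_i\le2D$, the expected proportion of coordinates with a diffuse type is at least $2\xi$. Thus, with probability at least $\xi$, there are at least $\xi w\ge rmJ_0$ such coordinates, and then $rm$ of them have the same type.

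Let $\mathcal E\subseteq E^W$ be the event that there are a diffuse type and disjoint $m$-sets $P_1,\dots,P_r\subseteq W$ such that
\begin{itemize}
\item all coordinates in $P_1\cup\dots\cup P_r$ have this type, and
\item $P_1\times\dots\times P_r$ contains at least $\delta m^r$ admissible tuples, none of which is a solution.
\end{itemize}
Since $X$ is always bad, we have shown that $\nu(\mathcal E)\ge\xi$.

To bound $\mu(\mathcal E)$, fix the type $(x,y)$ and the sets $P_1,\dots,P_r$, in at most $J_0(r+1)^w$ ways. The restriction of $\mu_i$ to the vectors of this type is $(q^{-x},q^{-y})$-flat. Add a multiple of the uniform measure to make it a probability measure. As $x,y\le D$, the result is $(2q^{-x},2q^{-y})$-flat, and $4q^{D+1-x-y}\le q^{-\ep}$. Lemma~\ref{lem:tail} now gives
\[ \mu(\mathcal E)\le J_0(r+1)^wq^{-\eta m}\le q^{-\eta m/2}. \]
Therefore $\mathrm{KL}(\nu\|\mu)\ge\nu(\mathcal E)\log_q(1/\mu(\mathcal E))-1\ge\xi\eta m/2-1$, contradicting~\eqref{eq:window}.
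\end{proof}

\section{Richness and lower tails}\label{sec:tech}

\subsection{Proof of Lemma~\ref{lem:rich}}

Suppose first that $r\ge4$. Let $\Phi(v)\in\F_q^M$ list the monomials of degree at most $6$ in the coordinates of $v$. The polynomial $P$ in~\eqref{eq:gram} has degree at most $2\rho\le6$. Hence there is a multilinear form $\Psi$ for which
\[ P(v_1,\dots,v_{\rho+1})=\Psi(\Phi(v_1),\dots,\Phi(v_{\rho+1})) \]
as polynomials. For a subspace $U\subseteq\F_q^M$ put $V_U:=\{v\in E:\Phi(v)\in U\}$. Call $U$ {\bf null} if $\Psi$ vanishes on $U^{\rho+1}$.

\medskip
\noindent{\bf Claim 1.} {\em If $U$ is null, then $|V_U|=O(q^{d+\rho-1})$, uniformly in $U$.}

\begin{proof}
We work over the algebraic closure of $\F_q$. We first show that any linear space $\Theta$ of dimension at least $d+\rho$ contains vectors $u_1,\dots,u_\rho$ with $\det(\beta(u_i,u_k))\ne0$. The quadratic form $\beta(u,u)$ is nondegenerate in $2d$ variables, so it does not vanish on $\Theta$. Choose $u_1\in\Theta$ with $\beta(u_1,u_1)\ne0$. The equations $\beta(u_1,u)=\beta(u,u_1)=0$ define a product of two $(d-1)$-dimensional spaces, perfectly paired by $\beta$. This product meets $\Theta$ in dimension at least $(d-1)+(\rho-1)$, and induction on $\rho$ supplies $u_2,\dots,u_\rho$.

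Now let $V$ be an irreducible component of the algebraic set defined by the equations of $V_U$. By multilinearity, $P$ vanishes on $V^{\rho+1}$. Let $v$ be a smooth point of $V$, and let $u_1,\dots,u_\rho$ be tangent vectors at $v$. There are formal arcs $v+\zeta u_i+O(\zeta^2)$ in $V$. Evaluate $P$ at $v$ and these $\rho$ arcs. The coefficient of $\zeta^{2\rho}$ is $\det(\beta(u_i,u_k))$, which must therefore be zero. By the first paragraph, $\dim V\le d+\rho-1$.

Finally, an algebraic set of dimension at most $k$, cut out by equations of bounded degree in a bounded number of variables, has $O(q^k)$ points over $\F_q$. This is the B\'ezout inequality~\cite{He} combined with~\cite[Lemma~1]{LW}.
\end{proof}

\noindent{\bf Claim 2.} {\em Let $\lambda$ be a probability measure on $E$ with $\lambda(V_U)<2^{-M}$ for every null $U$. If $v_1,\dots,v_{\rho+1}$ are independent samples from $\lambda$, then $P(v_1,\dots,v_{\rho+1})\ne0$ with probability at least $2^{-4(M+1)}$.}

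\begin{proof}
Choose $U$ of least dimension subject to $\lambda(V_U)\ge2^{\dim U-M}$; the whole space satisfies this condition. Then $U$ is not null, and $\lambda(V_{U'})\le\lambda(V_U)/2$ for every proper subspace $U'$ of $U$. Substitute $\Phi(v_1),\Phi(v_2),\dots$ into $\Psi$ in turn. As long as the resulting form is nonzero on $U$, the elements of $U$ whose substitution would make it zero on $U$ form a proper subspace. So at each of the $\rho+1\le4$ steps the form stays nonzero with probability at least $\lambda(V_U)/2\ge2^{-M-1}$.
\end{proof}

Since $d+\rho-1=2d-j$, Claim~1 shows that for null $U$ the expected number of $i\in[n]$ with $X_i\in V_U$ is $O(c_0m)$. If $c_0$ is small enough, Chernoff's bound shows that this number reaches $2^{-M}m$ with probability $e^{-\Omega(m)}$. There are $q^{O(1)}$ subspaces, so with probability $1-o(1)$ this happens for no null $U$. Fix such vectors $X_i$.

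Let $Y$ be any set of $rm$ vertices, and apply Claim~2 to the empirical distribution of its vectors. A repeated argument makes $P$ vanish. So at least a $2^{-4(M+1)}$ proportion of the $r$-tuples of distinct vertices of $Y$ are nondegenerate. By averaging, $Y$ splits into $m$-sets $P_1,\dots,P_r$ whose product contains at least $2^{-4(M+1)}m^r$ nondegenerate tuples. This conclusion is trivially true for $r=3$ as well.

Fix such a splitting for each $Y$, and reveal the labels. A tuple is consistent with probability $(r!)^{-r}$, so the expected number of admissible tuples in the product is at least $2\delta m^r$. This number depends on $rm^{r-1}$ labels, each of which can change it by at most $m$. By the bounded differences inequality~\cite{Mc}, it is less than $\delta m^r$ with probability $e^{-\Omega(m^{r-1})}$. There are at most $n^{rm}=e^{O(m\log q)}$ sets $Y$, and $r\ge3$, so the union bound completes the proof. \qed

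\subsection{Proof of Lemma~\ref{lem:tail}}

Let $\mu_i$ be the law of $X_i$, and put $L:=q^{\ep/5}$, so that $q^{D+1}\alpha\alpha'\le L^{-5}$. We write tuples as $(u,T,z)$, where $u\in P_1$, $z\in P_r$ and $T\in\mathcal T:=P_2\times\dots\times P_{r-1}$. Note that
\begin{equation}\label{eq:T}
|\mathcal T|/q=m^{r-2}/q\le q^{-1/r}\le L^{-5}.
\end{equation}
We reveal the vectors on $P_2\cup\dots\cup P_{r-1}$ first, then those on $P_1$ one at a time, and finally those on $P_r$. Each vector on $P_1$ forbids some values on $P_r$. The first step ensures that these forbidden sets overlap little.

\medskip
\noindent{\bf Step 1: overlaps.} Given a tuple and one of its vertices $i$, let $h$ be the probability that the tuple is a solution when $X_i$ is resampled from $\mu_i$ and its other vectors are kept. A solution is {\bf heavy} if $h>2/q$ for one of its vertices, and {\bf light} otherwise. If $qh>2$ then $qh\le2(qh-1)^2$. So by Lemma~\ref{lem:mix} and $(*)$, a given tuple is a heavy solution with probability at most $2rL^{-5}/q$.

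Two distinct tuples are both light solutions with probability at most $4/q^2$. Indeed, the second has a vertex $i$ that is not in the first. Given all vectors except $X_i$, it is a light solution with probability at most $2/q$. The first is a light solution with probability at most $2/q$ for the same reason.

For $T\in\mathcal T$, let $g(T)$ be the expected number of pairs $(u,z)$ for which $(u,T,z)$ is a heavy solution, conditioned on the vectors on $T$. For $T\ne T'$, let $g(T,T')$ be the expected number of pairs for which $(u,T,z)$ and $(u,T',z)$ are both light solutions, conditioned on the vectors on $T$ and $T'$. Each of these terms involves at most $2r$ vertices. By~\eqref{eq:T}, the sum of all the terms has expectation at most
\[ \bar g:=(2r+4)L^{-5}m^r/q. \]

We now use the deletion argument of R\"odl and Ruci\'nski~\cite{RR}. Let $\ell:=\lfloor\delta m/(20r)\rfloor$. Consider all sequences of $\ell$ terms that involve pairwise disjoint sets of vertices, and let $\Sigma$ be the sum of their products. By independence, $\E\Sigma\le\bar g^{\,\ell}$. Suppose that for every set $B$ of at most $2r\ell$ vertices, the terms avoiding $B$ sum to more than $L\bar g$. Choosing the terms one after another then gives $\Sigma>(L\bar g)^\ell$, an event of probability at most $L^{-\ell}$.

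So, except with probability $L^{-\ell}$, there is a set $B$ of at most $\delta m/10$ vertices such that the terms avoiding $B$ sum to at most $L\bar g$. Condition on an outcome of this kind for the vectors on $P_2\cup\dots\cup P_{r-1}$. Let $\mathcal T'$ consist of the $T\in\mathcal T$ that avoid $B$, so that $|\mathcal T\setminus\mathcal T'|\le\delta|\mathcal T|/10$.

Let $\err(u,z)$ be the number of $T\in\mathcal T'$ for which $(u,T,z)$ is a heavy solution, plus the number of ordered pairs of distinct $T,T'\in\mathcal T'$ that both give light solutions. This is a function of $X_u$ and $X_z$, and $\sum_{u,z}\E\err(u,z)\le L\bar g$. Hence all but at most $m/L$ vertices $u\in P_1$ satisfy
\begin{equation}\label{eq:ord}
\sum_{z\in P_r}\E\err(u,z)\le(2r+4)L^{-3}m^{r-1}/q .
\end{equation}

\medskip
\noindent{\bf Step 2: forbidding values.} Reveal the vectors $X_u$, $u\in P_1$, one at a time. Once $X_u$ is known, so is the set of admissible tuples $(u,T,z)$, because admissibility does not depend on $X_z$. For $z\in P_r$, let $Z_z\subseteq E$ be the set of values of $X_z$ for which no admissible tuple $(u,T,z)$ with $X_u$ already revealed is a solution. These sets only shrink. Say that $z$ is {\bf alive} if $\mu_z(Z_z)\ge1/L$, and {\bf dead} otherwise.

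Consider the step at which $X_u$ is revealed. For each $z$ that is alive at the start of the step, let $\mu'_z$ be $\mu_z$ conditioned on the current set $Z_z$. Then $\mu'_z\le L\mu_z$, so $\mu'_z$ is $(L\alpha,L\alpha')$-flat. Let $h(T,z)$ be the probability that $(u,T,z)$ is a solution when $X_z\sim\mu'_z$. Define the following function of $X_u$:
\[
\Delta_u:=\sum_{z\text{ alive}}\Big(\sum_{T\in\mathcal T'}\big|h(T,z)-1/q\big|+\E_{X_z\sim\mu'_z}\err(u,z)\Big).
\]
Lemma~\ref{lem:mix} and $(*)$ give $\E_{X_u}(qh(T,z)-1)^2\le L^{-4}$. Thus, if $u$ satisfies~\eqref{eq:ord}, the expectation of $\Delta_u$ given the past is at most $(2r+5)L^{-2}m^{r-1}/q$.

Call the step {\bf exceptional} if
\[ \Delta_u>(2r+5)L^{-1}m^{r-1}/q. \]
When~\eqref{eq:ord} holds, this has conditional probability at most $1/L$. Since $m/L\le\delta m/10$, the probability of more than $\delta m/5$ exceptional steps is at most $2^mL^{-\delta m/10}$.

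For $z$ alive at the start of the step, let $\theta(u,z)$ be the proportion of the mass of $Z_z$ that is removed in the step. The indicator that some admissible $(u,T,z)$ is a solution is at least the number of admissible solutions with $T\in\mathcal T'$, minus $\err(u,z)$. Therefore
\begin{equation}\label{eq:loss}
\sum_{z\text{ alive}}\theta(u,z)\ge n_u/q-\Delta_u ,
\end{equation}
where $n_u$ counts the admissible tuples $(u,T,z)$ with $T\in\mathcal T'$ and $z$ alive. On the other hand, for fixed $z$ the sum of $\theta(u,z)$ over all steps at whose start $z$ is alive is at most $\log L+1$. Indeed, the last of these steps contributes at most $1$, and the product of $1-\theta(u,z)$ over the others is at least $1/L$.

\medskip
\noindent{\bf Step 3: conclusion.} Suppose that there are at least $\delta m^r$ admissible tuples and at most $\delta m/5$ exceptional steps. We claim that more than $\delta m/10$ vertices of $P_r$ are dead at the end. If not, discard the tuples with $u$ exceptional, with $T\notin\mathcal T'$, or with $z$ eventually dead. At least $3\delta m^r/5$ admissible tuples remain. Summing~\eqref{eq:loss} over the steps that are not exceptional gives
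\[
m(\log L+1)\ge\frac{3\delta m^r}{5q}-\frac{(2r+5)m^r}{Lq}\ge\frac{\delta m^r}{2q}\ge m\log q ,
\]
which is false. This proves the claim.

Finally, reveal the vectors on $P_r$. If no admissible tuple is a solution, then $X_z\in Z_z$ for every $z$. By the claim, this has conditional probability at most $L^{-\delta m/10}$. Altogether, the event in the lemma has probability at most
\[ L^{-\ell}+2^mL^{-\delta m/10}+L^{-\delta m/10}\le q^{-\eta m}. \]
This proves Lemma~\ref{lem:tail}, and with it Theorem~\ref{main}. \qed

\end{document}
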